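\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,appendix,indentfirst,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\wtd}{\widetilde}
\newcommand{\wht}{\widehat}
\newcommand{\ovl}{\overline}
\newcommand{\bk}[1]{\langle {#1}\rangle}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\hyp}{{}_2F_1}
\numberwithin{equation}{section}

\title{Unitary solutions of the crossing equations\\ without polynomial energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We prove that every unitary solution of a finite system of one-dimensional crossing equations with discrete spectrum extends, after an arbitrarily small perturbation, to a unitary solution of all the crossing equations. Infinitely many structure constants can be chosen freely in the process. As a consequence, M\"obius covariance, unitarity and associativity of the operator product expansion imply neither polynomial energy bounds nor the convergence of five-point functions.
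\end{abstract}

\tableofcontents

\section{Introduction}

Wassermann's computation of the fusion rules of loop groups \cite{Was98} rests on an estimate for smeared primary fields. In the form of \emph{polynomial energy bounds} \cite{CKLW18}, such estimates were obtained for the other WZW-models type by type (see \cite{TL04,Gui19}), the last case $F_4$ being settled in \cite{Gui20}. These proofs depend on the structure of the models, and one would like to know how much structure is really needed. For local fields there is now a general answer: every simple unitary vertex operator algebra (VOA) is energy-bounded and strongly local \cite{WY26}; see also \cite{HT26}, and \cite{OAI26} for the strongly rational case. The proof in \cite{WY26} starts by comparing two ways of cutting a four-point sphere. Intertwining operators and boundary fields are not local, but they are still covariant and associative, and their four-point functions can still be cut in two ways. So it is natural to ask whether \emph{M\"obius covariance, unitarity and associativity already imply energy bounds}.

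A closely related question lies at the basis of the conformal bootstrap. There, a conformal field theory is often defined to be a list of weights and structure constants satisfying the crossing equations for all four-point functions, and the consistency of the higher correlation functions is regarded as a consequence (\cite{Ryc16} section 4.3, \cite{SD16}). The usual argument rearranges multiple series whose convergence is not among the hypotheses. For four-point functions, unitarity does supply the missing estimates \cite{KQR21}. For more points, the same paper needs a stronger form of the convergence axiom.

In this article we show that in one dimension the answer to both questions is negative. We construct unitary solutions of \emph{all} the four-point crossing equations, with a unique vacuum, convergent block expansions, and $e^{-sL_0}$ of trace class for every $s>0$, in which a fixed field has arbitrarily fast growing matrix coefficients, and in which the series for its five-point function diverges at every configuration (Thm.~\ref{main3}). This follows from a general extension theorem. Any nondegenerate solution of the crossing equations for finitely many external fields extends to a complete solution, and the expectation values of the old fields in each new primary state can be prescribed at will (Thm.~\ref{main1}). Nondegeneracy can always be achieved by an arbitrarily small perturbation (Thm.~\ref{main2}). Thus, unless one makes further assumptions on the spectrum, the infinitely many mixed crossing equations impose no closed condition on a finite family of four-point functions beyond the equations of that family itself.

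The primaries are added one at a time. When a new primary $w$ is added, the four-point functions of the old ones must be kept, and this causes two difficulties.
\begin{enumerate}
\item The low-lying coefficients of every new four-point function are prescribed in both channels, and the other exchanged weights are restricted by the old spectrum.
\item The solutions of this linear problem are far from positive, and correcting one channel disturbs the other.
\end{enumerate}

For the first, we put all the corrections at weights in $\frac12\Zbb$. They then live on the conic with coordinates $\sqrt z,\sqrt{1-z}$, which covers the $z$-plane with four sheets. The two block expansions see only three of the sheets. Rational functions with a pole on the fourth are therefore admissible, and they have arbitrary jets (section \ref{seclinear}). For the second, we repair the Gram matrices in a fixed order. If $u$ is old, the diagonal entry of the pair $(u,w)$ can be made large at finitely many weights, at the cost of an arbitrarily small fraction of the contribution of the crossed-channel vacuum at the other weights. Only off-diagonal entries involving the pair $(w,w)$ are disturbed. These are then dominated by means of a positive solution without vacuum term (section \ref{secpos}). The estimate behind all these steps is proposition \ref{asymp}.

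Some of the ingredients have precedents. It was argued in \cite{GPS25} that a single crossing equation fixes only a sparse part of the data. Positive solutions without vacuum term, and the threshold $4/3$ in proposition \ref{pure}, are known in the bootstrap literature (cf. \cite{HvR17,MP19}). Lemma \ref{cauchy} is a dispersion relation of the usual kind. The relation between higher-point crossing and infinite systems of four-point equations is discussed in \cite{AHKS23}. For the analogous equations describing hyperbolic surfaces the outcome is the opposite of ours: solutions with discrete spectrum come from geometry \cite{Adv25}.

Our results concern M\"obius covariance in one dimension. We impose neither a stress tensor nor a braiding. In particular, we make no claim about higher dimensions, or about the Virasoro version of the equations, which is studied in \cite{Maz26} and whose solutions are conjectured in \cite{Boo26} to give two-dimensional theories. The examples show that any proof of energy bounds for non-local fields has to use more than the three properties above.

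\section{Crossing equations and energy bounds}\label{secdef}

Let $\Nbb=\{0,1,2,\dots\}$. Given positive weights $h_1,h_2,h_3,h_4$, we normalize the conformal blocks as
\begin{align*}
B^{1234}_h(z)=z^h(1-z)^{h_2+h_3}\,\hyp(h-h_1+h_2,h+h_3-h_4;2h;z)\qquad(h>0).
\end{align*}
If $h_1=h_2$ and $h_3=h_4$, we also have the vacuum block $B_0^{1234}(z)=(1-z)^{h_2+h_3}$. By Euler's transformation,
\begin{align}
B_h^{1234}=B_h^{4321}=B_h^{3412}.\label{blocksym}
\end{align}
For $0<z<1$ and $h\to\infty$, one has $B_h^{1234}(z)^{1/h}\to 4\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}}$. So the convergence conditions below express the absolute convergence of the block expansions on $(0,1)$.

\begin{df}
A \textbf{complete solution} consists of a set $I$, weights $h_i>0$ $(i\in I)$ with only finitely many $i$ below any bound, and numbers $C_{ijk}=C_{jki}=\ovl{C_{kji}}$, such that:

(a) (Convergence) $\sum_{e\in I}|C_{ije}|^2r^{h_e}<\infty$ for all $i,j\in I$ and $0<r<4$.

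(b) (Crossing) The four-point functions
\begin{align*}
G_{ijkl}=\delta_{ij}\delta_{kl}B_0^{ijkl}+\sum_{e\in I}C_{ije}C_{ekl}B^{ijkl}_{h_e}
\end{align*}
satisfy, for all $i,j,k,l\in I$,
\begin{align}
G_{ijkl}(z)=G_{jkli}(1-z)\qquad(0<z<1).\label{crossing}
\end{align}
\end{df}

We recall how such data define fields. Let $W=\Cbb\Omega\oplus\bigoplus_{i\in I}L(h_i)$, where $\Cbb\Omega$ is the trivial $\mathfrak{sl}_2$-module and $L(h_i)$ is the unitary lowest weight module generated by a unit vector $v_i$ of weight $h_i$. For each $j$ there is a unique formal field $\phi_j(z)=\sum_{n\in\mathbb R}\phi_{j,n}z^{-n-h_j}$ on $W$ which is M\"obius covariant of weight $h_j$ and satisfies
\begin{gather*}
\phi_j(z)\Omega=e^{zL_{-1}}v_j,\quad \bk{\phi_j(z)v_i|\Omega}=\delta_{ij}z^{-2h_j},\quad \bk{\phi_j(z)v_i|v_k}=C_{ijk}z^{h_k-h_i-h_j}.
\end{gather*}
The adjoint of $\phi_{j,n}$ is $\phi_{j,-n}$, and
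\begin{align*}
\bk{\phi_k(1)\phi_j(z)v_i|v_l}=z^{-h_i-h_j}(1-z)^{-h_j-h_k}G_{ijkl}(z).
\end{align*}
Equation \eqref{crossing} is associativity: this product equals the corresponding iterate. We say that $\phi_j$ is \textbf{energy-bounded} if there are $M,t,r\geq0$ such that $\lVert\phi_{j,n}\xi\rVert\leq M(1+|n|)^t\lVert(1+L_0)^r\xi\rVert$ for all $n\in\mathbb R$ and $\xi\in W$.

In practice one imposes \eqref{crossing} only for finitely many external fields. The other primaries then enter through Gram matrices.

\begin{df}
A \textbf{partial solution} consists of a finite set $U$, weights $h_i>0$, numbers $C_{ijk}=C_{jki}=\ovl{C_{kji}}$, and \textbf{remainders} $R_h(ijkl)=R_h(klij)$, where $i,j,k,l\in U$ and $h>0$, such that:

(a) In each bounded interval only finitely many $R_h$ are non-zero, and $\sum_h|R_h(ijkl)|r^h<\infty$ for $0<r<4$.

(b) The functions $G_{ijkl}=K_{ijkl}+\sum_hR_h(ijkl)B_h^{ijkl}$ satisfy \eqref{crossing}, where
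\begin{align}
K_{ijkl}=\delta_{ij}\delta_{kl}B_0^{ijkl}+\sum_{e\in U}C_{ije}C_{ekl}B^{ijkl}_{h_e}.\label{known}
\end{align}

(c) The matrix $R_h$ indexed by $U\times U$, whose entry in row $(i,j)$ and column $(l,k)$ is $R_h(ijkl)$, is positive semidefinite.
\end{df}

Every finite subset of a complete solution gives a partial solution. We say that a solution \textbf{extends} a partial solution on $U$ if it contains $U$ and has the same weights, structure constants and four-point functions on $U$. Set
\begin{align*}
d(h)=4^{-h}h^{h_i+h_j+h_k+h_l-\frac32},\qquad \wht R_h(ijkl)=R_h(ijkl)/d(h).
\end{align*}
The number $d(h)$ is the size of the block coefficients of generalized free fields. It is the product of a factor for the row and the same factor for the column, so $\wht R_h$ is positive if and only if $R_h$ is. A partial solution is \textbf{nondegenerate} if there is $c>0$ such that $\wht R_h\geq c\cdot\mathbf 1$ for all sufficiently large $h\in\frac12\Zbb$. The empty solution counts as nondegenerate.

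We can now state our results.

\begin{thm}\label{main1}
Every nondegenerate partial solution on a non-empty set extends to a complete solution. The new primaries are added one at a time, and when $w$ is added, the real numbers $C_{wiw}$, for $i=w$ and for all $i$ already present, can be chosen arbitrarily.
\end{thm}

\begin{thm}\label{main2}
Let $G_{ijkl}$ be the four-point functions of any partial solution on $U\neq\emptyset$. There are functions $G^*_{ijkl}$ such that for every $0<\varepsilon\leq1$, the $(1-\varepsilon)G_{ijkl}+\varepsilon G^*_{ijkl}$ are the four-point functions of $U$ in a complete solution.
\end{thm}

\begin{thm}\label{main3}
Let $b>0$, and let $f:(0,\infty)\to(0,\infty)$ be any function. There is a complete solution with a primary $o$ of weight $b$ and with the following properties.

(a) $|C_{ioi}|\geq f(h_i)$ for all of the infinitely many $i\neq o$. In particular, if $f(h)=e^h$, then $\phi_o$ is not energy-bounded.

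(b) Let $P_n$ be the projection onto the $n$-eigenspace of $L_0$. For all $z_1,z_2,z_3>0$, the terms of the five-point series
\begin{align}
\sum_{m,n}\bk{\phi_o(z_1)P_m\phi_o(z_2)P_n\phi_o(z_3)v_o|v_o}\label{five}
\end{align}
are unbounded.

(c) The number of primaries of weight $\leq E$ is at most $\exp(O(\log^2E))$. In particular, $e^{-sL_0}$ is of trace class for every $s>0$.
\end{thm}

\section{Asymptotics of block coefficients}\label{secasymp}

In sections \ref{secasymp}--\ref{secpos} we fix $h_1,h_2,h_3,h_4>0$ and write
\begin{align*}
H=h_1+h_2+h_3+h_4,\qquad B_h=B_h^{1234},\qquad B_h'=B_h^{2341},\qquad d(h)=4^{-h}h^{H-\frac32}.
\end{align*}
Let $\Sigma$ be the region $|\arg(1-z)|<5\pi/4$ of the Riemann surface of $\log(1-z)$. It contains $\Cbb\setminus[1,\infty)$, and $u=\sqrt{1-z}$ identifies it with the sector $|\arg u|<5\pi/8$. An estimate ``at $1$'' is meant to hold on the part $|1-z|\leq\frac12$ of $\Sigma$, and an estimate ``at $\infty$'' on the rest.

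For $p>0$, a function of \textbf{class} $p$ is a function $G=z^p\varphi(z)$ with $\varphi$ holomorphic on $\Sigma$. It has a unique formal expansion $G=\sum_{h\in p+\Nbb}a_h(G)B_h$ at $z=0$. For $\delta>0$ we set
\begin{align*}
\lVert G\rVert_\delta=\sup_{\Sigma}\frac{|G(z)|}{|1-z|^\delta(1+|1-z|)^{H-2\delta}}.
\end{align*}
Thus $\lVert G\rVert_\delta<\infty$ means that $G$ is $O(|1-z|^\delta)$ at $1$ and $O(|1-z|^{H-\delta})$ at $\infty$. The local exponents of the hypergeometric equation give
\begin{align}
\lVert B_h\rVert_\delta<\infty\qquad\text{if }\ \delta<\min\{h_2+h_3,\ h_1+h_4,\ h_1+h_3,\ h_2+h_4\}.\label{blocknorm}
\end{align}

\begin{pp}\label{asymp}
Let $G=z^p\varphi$ be of class $p$, and let $0\leq e<\delta$.

(a) There is a constant $C$, independent of $G$ and $h$, such that
\begin{align*}
|a_h(G)|\leq C\lVert G\rVert_\delta\, d(h)h^{-2e}.
\end{align*}

(b) Suppose that $\varphi=c(1-z)^e+O(|1-z|^\delta)$ at $1$, and $G=O(|1-z|^{H-\delta})$ at $\infty$. Then
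\begin{align*}
\lim_{h\to\infty}\frac{a_h(G)}{d(h)h^{-2e}}=\frac{4\sqrt\pi\,c}{\Gamma(h_1+h_4-e)\Gamma(h_2+h_3-e)},
\end{align*}
and $\sum_h a_h(G)B_h$ converges to $G$ on $(0,1)$.
\end{pp}

\begin{proof}
Set $\alpha=h_1-h_2$, $\beta=h_3-h_4$, $\sigma_0=h_2+h_4$ and $\sigma_1=\sigma_0-e$. Note that $2\sigma_0+\alpha+\beta=H$. In the variable $y=z/(1-z)$, Pfaff's transformation reads
\begin{align}
B_h=(1+y)^{-\sigma_0}f_h(y),\qquad f_h(y)=y^h\,\hyp(h+\alpha,h+\beta;2h;-y).\label{pfaff}
\end{align}
Write $(1+y)^{\sigma_0}G=y^p\psi(y)=\sum_{s\in p+\Zbb}g_sy^s$, with $g_s=0$ for $s<p$. The function $\psi$ is holomorphic for $|\arg(1+y)|<5\pi/4$. Each $g_s$, and hence each single $a_h(G)$, is bounded by a multiple of $\lVert G\rVert_\delta$. So we may assume that $h$ is large. By lemma \ref{power}, $a_h(G)=\sum_{s\leq h}g_sS_s(h)$, where
\begin{align*}
S_s(h)=\frac{N(h)\,\Gamma(h+s-1)}{\Gamma(h-s+1)\Gamma(s+\alpha)\Gamma(s+\beta)},\qquad N(h)=\frac{\Gamma(h+\alpha)\Gamma(h+\beta)}{\Gamma(2h-1)}.
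\end{align*}
Stirling's formula gives $N(h)h^{2\sigma_1-2}\sim4\sqrt\pi\,d(h)h^{-2e}$. Hence the limit formula in (b) says that $a_h(G)=cS_{\sigma_1}(h)+o(N(h)h^{2\sigma_1-2})$.

Choose $\sigma$ with $\max\{\sigma_0-\delta,\sigma_1-1\}<\sigma<\sigma_1$ such that $[\sigma,\sigma_1)$ contains no point of $p+\Zbb$. Fix an integer $k>|2\sigma-2|+|1-2\sigma-\alpha-\beta|+2$.

\emph{Step 1.} Assume the hypothesis of (b) at $1$, and assume that $G=O(|1-z|^{-k})$ at $\infty$. We claim that
\begin{align}
a_h(G)=cS_{\sigma_1}(h)+O\big(N(h)h^{2\sigma-2}\big).\label{claim}
\end{align}
If $c=0$, the proof bounds the implied constant by a fixed multiple of the constants in the two assumed estimates.

For $x>1$ let $\Delta(x)=\frac{x^p}{2\pi i}\big(\psi(-x-i0)-\psi(-x+i0)\big)$. This function is holomorphic for $|\arg(x-1)|<\pi/4$. It is $O(|x-1|^k)$ near $x=1$, and for large $|x|$
\begin{align*}
\Delta(x)=-\frac c\pi\sin\pi(\sigma_1-p)\cdot x^{\sigma_1}+O(|x|^{\sigma'})\qquad\text{with some }\sigma'<\sigma.
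\end{align*}
Let $\mu(s)=\int_1^\infty\Delta(x)x^{-s-1}dx$. Integrate by parts $k$ times and use Cauchy's estimates for the derivatives of $\Delta$. We find that $\mu$ continues to $\mathrm{Re}\,s\geq\sigma$, that it is $O(|s|^{-k})$ there as $s\to\infty$, and that its only possible singularity is a simple pole at $\sigma_1$ with residue $-\frac c\pi\sin\pi(\sigma_1-p)$. Deforming Cauchy's formula for the Taylor coefficients of $\psi$ onto the cut $(-\infty,-1]$ gives
\begin{align}
g_s=(-1)^{s-p}\mu(s)+c\,\delta_{s,\sigma_1}\qquad(s\in p+\Zbb,\ s>\sigma).\label{taylor}
\end{align}
The last term comes from the circle at infinity.

Now set
\begin{align*}
\Phi_h(s)=\frac{\Gamma(s-h)\Gamma(s+h-1)}{\Gamma(s+\alpha)\Gamma(s+\beta)}.
\end{align*}
In $\mathrm{Re}\,s\geq\sigma$ its poles lie in $h-\Nbb$, with residues $(-1)^{h-s}S_s(h)/N(h)$, and it is $O(|s|^{-1-\alpha-\beta})$ as $s\to\infty$ with $h$ fixed. On the line $s=\sigma+i\tau$, the reflection formula for $\Gamma(s-h)$ and Stirling's formula give, uniformly in $h$,
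\begin{align*}
|\Phi_h(s)|\leq C|h+i\tau|^{2\sigma-2}(1+|\tau|)^{1-2\sigma-\alpha-\beta}\leq Ch^{2\sigma-2}(1+|\tau|)^{k-2}.
\end{align*}
Therefore the sum of the residues of $\mu\Phi_h$ in $\mathrm{Re}\,s>\sigma$ is $O(h^{2\sigma-2})$. Multiply this sum by $(-1)^{h-p}N(h)$. The poles in $h-\Nbb$ contribute $\sum_{\sigma<s\leq h}(-1)^{s-p}\mu(s)S_s(h)$. If $\sigma_1\notin p+\Zbb$, the pole of $\mu$ contributes $-cS_{\sigma_1}(h)$, again by the reflection formula. If $\sigma_1\in p+\Zbb$, then $\mu$ has no pole, and the last term of \eqref{taylor} is present instead. In both cases
\begin{align*}
\sum_{\sigma<s\leq h}g_sS_s(h)=cS_{\sigma_1}(h)+O\big(N(h)h^{2\sigma-2}\big).
\end{align*}
The finitely many terms with $s<\sigma$ are $O(N(h)h^{2s-2})$. This proves \eqref{claim}.

\emph{Step 2.} In general, let $\chi=\big(1-(\frac u{1+u})^L\big)^L$ with a large integer $L$. Then $\chi$ is holomorphic and bounded on $\Sigma$, we have $1-\chi=O(|u|^L)$ at $1$, and $\chi=O(|u|^{-L})$ at $\infty$. Step 1 applies to $\chi G$. To treat $G_1=(1-\chi)G=z^p\varphi_1$, we use the involution $\wtd z=-y$ of $\Sigma$, which sends $u$ to $1/u$. By \eqref{pfaff},
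\begin{align*}
\wtd z^{-p}B^{2134}_{p+n}(\wtd z)=(-1)^n(1-z)^{-H}y^{-p}B^{1234}_{p+n}(z).
\end{align*}
So the function $\wtd G_1(\wtd z)=\wtd z^p(1-z)^{p-H}\varphi_1(z)$ is of class $p$, and its coefficients with respect to the blocks $B^{2134}_h$ are $\pm a_h(G_1)$. Since $|\wtd G_1|=|1-z|^{-H}|G_1|$, it is $O(|1-\wtd z|^\delta)$ at $1$, and it vanishes at $\infty$ to any required order if $L$ is large. Hence step 1 applies to $\wtd G_1$, with $c=0$ and with $h_1,h_2$ exchanged. This proves (a) and the limit formula.

\emph{Step 3.} Let $\theta(y)=\max_{0\leq x\leq1}|yx(1-x)/(1+xy)|$. Then $\theta<1$ on a connected neighborhood of $[0,\infty)$. By Euler's integral formula, $|f_h(y)|\leq Ch^{1/2}4^h\theta(y)^{h-h_0}$ for large $h$ and some fixed $h_0$, locally uniformly on this neighborhood. Since $a_h(G)=O(d(h))$, the series $\sum_ha_h(G)y^{-p}f_h(y)$ converges locally uniformly there. Its sum has the same Taylor series as $\psi$, and therefore equals $\psi$.
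\end{proof}

\section{Corrections at half-integer weights}\label{seclinear}

We parametrize the conic by
\begin{align*}
\sqrt z=\frac{2t}{1+t^2},\qquad u=\sqrt{1-z}=\frac{1-t^2}{1+t^2}.
\end{align*}
The interval $0<z<1$ is identified with $0<t<1$. The map $z\mapsto1-z$ becomes the involution $t\mapsto t'=\frac{1-t}{1+t}$, which exchanges $0$ with $1$, and $-1$ with $\infty$. Let $D=\{t:|\arg u|<5\pi/8\}$. This is the preimage under $t\mapsto t^2$ of a bounded Jordan domain containing $0$, so it is itself a Jordan domain. It is the double cover of $\Sigma$ branched at $z=0$. The boundary points $t=\pm1$ lie over $z=1$, and $t=\pm i$ lie over $z=\infty$.

Let $\mc P$ be the algebra of polynomials in $1/(t+3)$. Neither $-3$ nor $(-3)'=-2$ belongs to $\ovl D$. Hence, for $r\in\mc P$, \emph{both $r(t)$ and $r(t')$ are holomorphic near $\ovl D$}. By Hermite interpolation, an element of $\mc P$ can have arbitrary finite jets at the four points $0,1,-1,\infty$.

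If $G$ is holomorphic on $D$ and $G(0)=0$, its even and odd parts in $t$ are of class $1$ and $\frac12$ respectively. So $a_h(G)$ is defined for all positive $h\in\frac12\Zbb$. We define $\lVert G\rVert_\delta$ by taking the supremum over $D$; then proposition \ref{asymp}-(a) holds for $G$. For $M>0$ we set
\begin{align*}
\Lambda_M=\{h\in\tfrac12\Zbb:h>M\}.
\end{align*}
If $G$ vanishes to order $>2M$ at $t=0$, then $a_h(G)=0$ for $h\notin\Lambda_M$.

\begin{lm}\label{lattice}
Let $G$ be holomorphic on $D$ with $G(0)=0$. Suppose that, for some $\delta>0$, we have $G=c+O(|1-z|^\delta)$ at $t=1$, $G=O(|1-z|^\delta)$ at $t=-1$, and $G=O(|1-z|^{H-\delta})$ at $\infty$. Then $G=\sum_ha_h(G)B_h$ on $(0,1)$, and as $h\to\infty$ in $\frac12\Zbb$,
\begin{align*}
\frac{a_h(G)}{d(h)}\to\frac{2\sqrt\pi\,c}{\Gamma(h_1+h_4)\Gamma(h_2+h_3)}.
\end{align*}
\end{lm}

\begin{proof}
We may assume $\delta\leq1$. Apply proposition \ref{asymp}-(b) to the even and the odd part of $G$, each time with $e=0$ and with the constant $c/2$.
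\end{proof}

\begin{lm}\label{cauchy}
Let $0<\gamma<1$, and let $\nu>-1$ be a non-integer. Let $J$ be holomorphic on $\mathrm{Re}\,\zeta<0$, with $J=O(|\zeta|^\gamma)$ for $|\zeta|\leq1$ and $J=O(|\zeta|^\nu)$ for $|\zeta|\geq1$. Then there is a holomorphic function $F$ on $\Cbb\setminus(-\infty,0]$ with $F(\zeta+i0)-F(\zeta-i0)=J(\zeta)$ for $\zeta<0$, which continues to $|\arg z|<5\pi/4$ and satisfies there
\begin{align*}
F(z)=O\big((1+|z|)^\nu\big),\qquad F(z)=F(0)+O(|z|^\gamma)\ \text{ as }z\to0.
\end{align*}
If $J$ is imaginary on the negative axis, then $F$ is real on $(0,1)$.
\end{lm}

\begin{proof}
Let $m=\lceil\nu\rceil$ and set
\begin{align*}
F(z)=\frac{(1-z)^m}{2\pi i}\int_{-\infty}^0\frac{J(\zeta)\,d\zeta}{(1-\zeta)^m(\zeta-z)}.
\end{align*}
This has the required jump. To continue it to $0\leq\pm\arg z<5\pi/4$, rotate the path to the ray $\arg\zeta=\pm11\pi/8$. On that ray $|\zeta-z|\geq c(|\zeta|+|z|)$ with a fixed $c>0$. The first estimate follows because $-1<\nu-m<0$, and the second follows from $\frac1{\zeta-z}-\frac1\zeta=\frac z{\zeta(\zeta-z)}$.
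\end{proof}

We can now solve the crossing equation with arbitrary low-lying data, ignoring positivity.

\begin{pp}\label{linear}
Let $K$ and $K'$ be finite linear combinations of blocks $B_h$ and $B_h'$ respectively, with arbitrary real $h\geq0$. Let $M>0$. Then there are numbers $a_h,a_h'$ $(h\in\Lambda_M)$ such that
\begin{gather}
K(z)+\sum_{h\in\Lambda_M}a_hB_h(z)=K'(1-z)+\sum_{h\in\Lambda_M}a_h'B_h'(1-z)\qquad(0<z<1),\label{lin1}\\
\frac{a_h}{d(h)}\to\frac{2\sqrt\pi\,K'(0)}{\Gamma(h_1+h_4)\Gamma(h_2+h_3)},\qquad \frac{a_h'}{d(h)}\to\frac{2\sqrt\pi\,K(0)}{\Gamma(h_1+h_2)\Gamma(h_3+h_4)}.\label{lin2}
\end{gather}
\end{pp}

Note that $K(0)$ and $K'(0)$ are the coefficients of the vacuum blocks.

\begin{proof}
The vacuum block has no jump across the negative axis. For $h>0$, the jump of $B_h$ is $2i\sin(\pi h)(-\zeta)^h$ times a function holomorphic on $\Cbb\setminus[1,\infty)$. By \eqref{blocknorm}, the jumps of $K$ and $K'$ therefore satisfy the hypotheses of lemma \ref{cauchy} with some $0<\nu<H$. Let $F,F'$ be the functions given by that lemma, and set
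\begin{align*}
G_0(z)=F(z)+F'(1-z),\qquad A_0(z)=G_0(z)-K(z),\qquad A_0'(z)=G_0(1-z)-K'(z).
\end{align*}
The difference $F-K$ has no jump across the negative axis and is bounded near $0$. Hence $A_0$ is holomorphic on $\Sigma$. It is $O(|1-z|^\nu)$ at $\infty$, and it is a constant plus $O(|1-z|^\delta)$ at $1$, for some $\delta>0$. The same holds for $A_0'$. We regard both as even functions on $D$.

Choose $r\in\mc P$ such that each of
\begin{align*}
A(t)=A_0(t)+r(t),\qquad A'(t)=A_0'(t)+r(t')
\end{align*}
vanishes to order $>2M$ at $t=0$ and tends to $0$ at $t=-1$. This only prescribes jets of $r$ at $0,-1,1,\infty$. On $(0,1)$ we have $K(z)+A(t)=K'(1-z)+A'(t')$. All blocks tend to $0$ as $z\to1$, by \eqref{blocknorm}. So $A(t)\to K'(0)$ as $t\to1$, and likewise $A'(t)\to K(0)$. Now apply lemma \ref{lattice} to $A$ with the blocks $B_h$, and to $A'$ with the blocks $B_h'$.
\end{proof}

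\section{Two ways to increase a coefficient}\label{secpos}

The first proposition will be used when positivity is required in only one channel.

\begin{pp}\label{mixed}
Let $M,\varepsilon>0$, and let $\lambda_h$ $(h\in\Lambda_M)$ be real numbers, only finitely many of them non-zero. Then there are real numbers $a_h,a_h'$ $(h\in\Lambda_M)$, both $o(d(h))$, such that
\begin{align*}
\sum_{h\in\Lambda_M}a_hB_h(z)=\sum_{h\in\Lambda_M}a_h'B_h'(1-z)\qquad(0<z<1)
\end{align*}
and $|a_h/d(h)-\lambda_h|<\varepsilon$ for all $h\in\Lambda_M$.
\end{pp}

\begin{proof}
Let $m=\lfloor2M\rfloor+1$ and
\begin{align*}
r_0(t)=\frac{t^m(1-t)^m(1+t)}{(t+3)^{2m+2}}\in\mc P.
\end{align*}
For $r\in r_0\mc P$, both $r(t)$ and $r(t')$ vanish to order $\geq m$ at $t=0$ and vanish at $t=\pm1$. By lemma \ref{lattice}, their block coefficients $a_h,a_h'$ are $o(d(h))$ and satisfy the displayed equation.

Set $T=\sum_h\lambda_hd(h)B_h$. This function is holomorphic on $D$ and vanishes to order $\geq m$ at $0$. Fix $0<\delta<\min\{\frac12,h_1,h_2,h_3,h_4\}$. Then $\lVert T\rVert_{2\delta}<\infty$ and $\lVert r_0\rVert_\delta<\infty$. By proposition \ref{asymp}-(a), it suffices to approximate $T$ by elements of $r_0\mc P$ in the norm $\lVert\cdot\rVert_\delta$; we can then take the real parts of $a_h$ and $a_h'$.

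For $\eta>0$ and a fixed integer $k>2H$, let
\begin{align*}
T_\eta=T\cdot\Big(\frac u{u+\eta}\Big)^m\frac1{(1+\eta u)^k}.
\end{align*}
The factor multiplying $T$ is bounded on $D$ independently of $\eta$. As $\eta\to0$, it tends to $1$ uniformly when $|u|$ stays in a compact subset of $(0,\infty)$. Since $\lVert T\rVert_{2\delta}<\infty$, it follows that $\lVert T-T_\eta\rVert_\delta\to0$. The function $T_\eta/r_0$ is holomorphic on $D$ and continuous on $\ovl D$, with value $0$ at $\pm1,\pm i$. By Mergelyan's theorem in the variable $1/(t+3)$, it is a uniform limit on $\ovl D$ of elements $q_n\in\mc P$. Then $\lVert T_\eta-r_0q_n\rVert_\delta\to0$.
\end{proof}

For four identical fields both channels have to be positive. Here we allow one more arithmetic progression of weights.

\begin{pp}\label{pure}
Let $h_1=h_2=h_3=h_4=b$ and $b<p<4b/3$. Let $T$ be a finite real linear combination of blocks $B_h$ with $h>p$. Then there are numbers $c_h>0$ $(h\in p+\Nbb)$ with $c_h=O(d(h))$ such that $T+\sum_hc_hB_h$ is invariant under $z\mapsto1-z$.
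\end{pp}

\begin{proof}
Let $P=z^p(1-z)^p$. By \eqref{blocknorm}, for every $\epsilon>0$ the function $T$ is $O(|1-z|^{2b-\epsilon})$ at $1$ and $O(|1-z|^{2b+\epsilon})$ at $\infty$. Since $p>b$ and the weights in $T$ exceed $p$, the jump of $T/P$ across the negative axis satisfies the hypotheses of lemma \ref{cauchy} with some $-1<\nu<0$. This jump is imaginary. Let $F$ be the resulting bounded function, which is real on $(0,1)$. Then $F-T/P$ is holomorphic near $0$. So the three functions
\begin{align*}
P,\qquad G_1=P(z)F(z)-T(z),\qquad G_2=P(z)F(1-z)
\end{align*}
are of class $p$.

We have $p<4b-2p$. Choose $\delta\in(p,4b-2p)$ sufficiently close to $p$. Then each of the three functions is $O(|1-z|^{2p})$, hence $O(|1-z|^{H-\delta})$, at $\infty$. Each has the form $z^p\big(c(1-z)^p+O(|1-z|^\delta)\big)$ at $1$, with $c=1,F(1),F(0)$ respectively. By proposition \ref{asymp}-(b) with $e=p$, their block expansions converge, $a_h(G_1)$ and $a_h(G_2)$ are $O(d(h)h^{-2p})$, and $a_h(P)/(d(h)h^{-2p})$ has a positive limit. By lemma \ref{hahn}, every $a_h(P)$ is positive. Therefore, for large $\lambda$, all the numbers
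\begin{align*}
c_h=a_h(G_1)+a_h(G_2)+\lambda a_h(P)
\end{align*}
are positive. Finally, $T+\sum_hc_hB_h=P(z)\big(F(z)+F(1-z)+\lambda\big)$ is invariant under $z\mapsto1-z$.
\end{proof}

\section{Adding one primary}\label{secstep}

When $U$ is enlarged to $U\cup\{w\}$, we call a pair or a quadruple \textbf{new} if it contains $w$, and \textbf{old} otherwise.

\begin{pp}\label{step}
Consider a nondegenerate partial solution on $U$. Let $b,M_0>0$, and let $x\in\Cbb^{U\times U}$ satisfy $x_{ji}=\ovl{x_{ij}}$ and $R_b-xx^*\geq0$. Add an element $w$ with $h_w=b$ and $C_{ijw}=x_{ij}$ $(i,j\in U)$, and choose real numbers $C_{wiw}$ $(i\in U\cup\{w\})$ arbitrarily. Choose $p\in(7b/6,4b/3)$ with $p\notin\frac12\Zbb$. Then these data belong to a nondegenerate partial solution on $U\cup\{w\}$ which extends the given one, and such that:

(a) On old quadruples, $R_b$ is replaced by $R_b-xx^*$, and the other $R_h$ are unchanged.

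(b) For a new quadruple $Q$, we have $R_h(Q)=0$ unless $h\in\Lambda_{M_0}$, or $h\in p+\Nbb$ and $Q=wwww$.
\end{pp}

\begin{proof}
For an old quadruple, the sum \eqref{known} gains the term $x_{ij}\ovl{x_{lk}}B_b^{ijkl}$. So if we define the old remainders by (a), the old four-point functions are unchanged. Choose $M>\max\{M_0,2b\}$ and $c_0>0$ such that the old block of $\wht R_h$ is $\geq c_0\mathbf 1$ for all $h\in\Lambda_M$. We define the new remainders in three steps.

\emph{Step 1: the crossing equations.} For a new quadruple $Q=ijkl$, write $Q'=jkli$ and $Q^r=lkji$. Let $\mc S_Q$ be the set of all pairs of sequences $(a,a')$ on $\Lambda_M$ satisfying \eqref{lin1} and \eqref{lin2} with $K=K_Q$ and $K'=K_{Q'}$. This set is convex, and it is non-empty by proposition \ref{linear}. By \eqref{blocksym} and the symmetries of $C$, we have $K_{Q''}=K_Q$ and $K_{Q^r}=\ovl{K_Q}$ on $(0,1)$. Hence $(a,a')\mapsto(a',a)$ maps $\mc S_Q$ to $\mc S_{Q'}$, and complex conjugation maps $\mc S_Q$ to $\mc S_{Q^r}$. These maps define an action of the dihedral group of order $8$. Choose an element of each $\mc S_Q$, average this choice over the group, and let $R_h(Q)$ be the first sequence of the resulting element of $\mc S_Q$.

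Now the crossing equations hold, $R_h(Q'')=R_h(Q)$, and the matrices $R_h$ are Hermitian. We have $K_{Q'}(0)=\delta_{jk}\delta_{il}$, which is non-zero exactly for the diagonal entries of $R_h$. So \eqref{lin2} gives:
\begin{quote}
$(*)$ As $h\to\infty$ in $\frac12\Zbb$, the new diagonal entries of $\wht R_h$ have positive limits, and the new off-diagonal entries tend to $0$.
\end{quote}
Together with the bound on the old block, this gives $c_1>0$ and $M_1>M$ such that $\wht R_h\geq2c_1\mathbf 1$ for $h\in\Lambda_{M_1}$. It remains to deal with finitely many weights.

\emph{Step 2: the pairs $(i,w)$ and $(w,i)$.} Let $\wht R_h^\circ$ be the matrix obtained from $\wht R_h$ by deleting the row and the column $(w,w)$. Its old block is positive definite for $h\in\Lambda_M$. By taking Schur complements, we find $\lambda$ with the following property: for each of the finitely many $h\in\Lambda_M$ with $h\leq M_1$, adding numbers $\geq\lambda-c_1$ to the new diagonal entries makes $\wht R^\circ_h$ positive definite.

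For each $i\in U$, apply proposition \ref{mixed} to the quadruple $iwwi$, with $\varepsilon=c_1$, with $\lambda_h=\lambda$ for $h\leq M_1$, and with $\lambda_h=0$ for $h>M_1$. Add the resulting $a_h$ to $R_h(iwwi)$ and $R_h(wiiw)$, and add $a_h'$ to $R_h(wwii)$ and $R_h(iiww)$. This preserves the crossing equations, the symmetries, and $(*)$. The first two entries are the diagonal entries of the pairs $(i,w)$ and $(w,i)$. The last two lie in the row and the column $(w,w)$, so they do not occur in $\wht R_h^\circ$. Hence $\wht R_h^\circ$ is now positive definite for all $h\in\Lambda_M$.

\emph{Step 3: the pair $(w,w)$.} By $(*)$, there are $c_2>0$ and $M_2>M$ such that the full matrix satisfies $\wht R_h\geq c_2\mathbf 1$ for $h\in\Lambda_{M_2}$. For each of the finitely many other $h\in\Lambda_M$, since $\wht R_h^\circ$ is positive definite, there is $t_h>0$ such that adding $t_h$ to $R_h(wwww)$ makes $R_h$ positive definite. Apply proposition \ref{pure} to $T=\sum_ht_hB_h^{wwww}$; this is allowed since $M>p$. Add both the numbers $t_h$ and the resulting numbers $c_h$ $(h\in p+\Nbb)$ to $R_h(wwww)$. The crossing equations are preserved.

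Now $R_h$ is positive definite for $h\in\Lambda_M$. For any other $h$, it is the direct sum of the old block and a non-negative diagonal matrix. The new entries are $O(d(h))$ and are supported in $\Lambda_M\cup(p+\Nbb)$, so the convergence condition and (b) hold. Since $p\notin\frac12\Zbb$, we still have $\wht R_h\geq c_2\mathbf 1$ on $\Lambda_{M_2}$.
\end{proof}

\section{Proof of the main theorems}

\subsubsection*{Proof of theorem \ref{main1}}

Let $b$ be the smallest weight with $R_b\neq0$; it exists by nondegeneracy. Since $R_b$ is Hermitian and $R_b(ijkl)=R_b(klij)$, it commutes with the antilinear involution $(x_{ij})\mapsto(\ovl{x_{ji}})$. So it has an eigenvector $x$ with a positive eigenvalue which is fixed by this involution. Normalize $x$ so that $\lVert x\rVert^2$ equals the eigenvalue. Then $R_b-xx^*$ is positive semidefinite, and its rank is one less than that of $R_b$. Apply proposition \ref{step}, with any choice of the numbers $C_{wiw}$, and repeat.

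Suppose that at some stage the smallest weight with non-zero remainder is $b$. All primaries added from then on have weight $\geq b$. So by proposition \ref{step}-(b), no later step creates a non-zero entry at a weight $\leq7b/6$. The sum of the ranks of the $R_h$ with $h\leq7b/6$ is finite, and each step lowers it by one as long as it is positive. Hence, after finitely many steps, the smallest weight with non-zero remainder exceeds $7b/6$. It follows that the weights of the added primaries tend to infinity, and that each $R_h$ is eventually zero.

Let $I$ be the union of all the sets obtained. Fix $i,j,k,l\in I$ and a stage at which they are all present. By proposition \ref{step}-(a), the remainder $R_h(ijkl)$ at that stage equals $\sum_eC_{ije}C_{ekl}$, the sum being over the primaries of weight $h$ added later. So the four-point function at that stage is the function $G_{ijkl}$ defined by $I$, and \eqref{crossing} holds. The convergence condition for $I$ is the one for $R_h(ijji)$.\qed

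\subsubsection*{Proof of theorem \ref{main2}}

Start from the empty solution, and add the elements of $U$ one by one using proposition \ref{step} with $x=0$ and $C_{wiw}=0$. This gives a nondegenerate partial solution on $U$ with vanishing structure constants. Let $R^*_h$ and $G^*_{ijkl}$ be its remainders and four-point functions. The structure constants $\sqrt{1-\varepsilon}\,C_{ijk}$ and the remainders $(1-\varepsilon)R_h+\varepsilon R_h^*$ form a nondegenerate partial solution with four-point functions $(1-\varepsilon)G_{ijkl}+\varepsilon G_{ijkl}^*$. Now apply theorem \ref{main1}.\qed

\subsubsection*{Proof of theorem \ref{main3}}

Proposition \ref{step}, applied to the empty solution, gives a nondegenerate partial solution on $\{o\}$ with $h_o=b$. Extend it as in the proof of theorem \ref{main1}, taking $M_0=2^k$ in the $k$-th step.

(a) Choose $C_{wow}\geq f(h_w)$ at every step. Then $\lVert\phi_{o,0}v_w\rVert\geq|\bk{\phi_{o,0}v_w|v_w}|\geq f(h_w)$, while $\lVert(1+L_0)^rv_w\rVert=(1+h_w)^r$.

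(b) Let $\xi_n=P_n\phi_o(1)v_o$. The term of \eqref{five} with $m=n$ equals
\begin{align*}
A_n\cdot(z_3/z_1)^nz_2^{-b}z_3^{-2b},\qquad A_n=\bk{\phi_{o,0}\xi_n|\xi_n}.
\end{align*}
For $n>0$, the vector $\xi_n$ has components only in those $L(h_e)$ with $h_e\leq n$ and $C_{ooe}\neq0$. Let $n\in\frac12\Zbb$ be large. Then $R_n(oooo)>0$ at the beginning. Let $w$ be the primary whose addition makes this entry zero. Then $h_w=n$ and $C_{oow}\neq0$, and every later primary $e$ with $h_e\leq n$ has $C_{ooe}=0$. Therefore
\begin{align*}
A_n=|C_{oow}|^2C_{wow}+A_n',
\end{align*}
where $A_n'$ depends only on data that are fixed before $C_{wow}$ is chosen. Choose $C_{wow}$ so large that, in addition to (a), we have $|A_n|\geq n^n$. Then the terms are unbounded for all $z_1,z_2,z_3>0$.

(c) Let $\mc N(E)$ be the number of primaries of weight $\leq E$, and let $E\geq2$. Each added primary lowers the rank of the remainder at its own weight by one. So it suffices to count the ranks present at the beginning and those created later, at weights $\leq E$. The former sum to $O(E)$. Adding $l$ rows and columns to a positive semidefinite matrix, in such a way that it stays positive semidefinite, raises its rank by at most $l$. Hence the $k$-th step raises the rank by at most $2k+1$ at each weight in $\Lambda_{2^k}$. It also raises the rank by one at each weight in $p+\Nbb$, where $p>7h_w/6$. Therefore
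\begin{align*}
\mc N(E)\leq O(E\log^2E)+(E+1)\,\mc N(6E/7).
\end{align*}
Iterating this $O(\log E)$ times gives $\mc N(E)\leq\exp(O(\log^2E))$.\qed

\begin{appendices}

\section{Two hypergeometric computations}

We write $(a)_n=a(a+1)\cdots(a+n-1)$, and use the functions $f_h$ of \eqref{pfaff}. The first formula is classical.

\begin{lm}\label{power}
For $s>0$ we have, as formal series,
\begin{align*}
y^s=\sum_{n\in\Nbb}S_s(s+n)f_{s+n}(y),\qquad S_s(s+n)=\frac{(s+\alpha)_n(s+\beta)_n}{n!\,(2s+n-1)_n}.
\end{align*}
\end{lm}

\begin{proof}
By continuity we may assume $s\neq\frac12$. For $m\geq1$, the coefficient of $y^{s+m}$ on the right is
\begin{align*}
\frac{(-1)^m(s+\alpha)_m(s+\beta)_m}{m!}\sum_{n=0}^m(-1)^n\binom mn\frac{2s+2n-1}{(2s+n-1)_{m+1}}.
\end{align*}
The $n$-th term of the sum equals $\tau_n-\tau_{n+1}$, where $\tau_n=(-1)^n\binom{m-1}{n-1}/(2s+n-1)_m$. Since $\tau_0=\tau_{m+1}=0$, the sum vanishes.
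\end{proof}

\begin{lm}\label{hahn}
Let $h_1=h_2=h_3=h_4=b$ and $b<p<4b/3$. Then all the block coefficients $a_{p+n}(P)$ of $P=z^p(1-z)^p$ are positive.
\end{lm}

\begin{proof}
Here $\alpha=\beta=0$ and $(1+y)^{2b}P=y^p(1+y)^{-\kappa}$, where $\kappa=2p-2b$. Expanding in powers of $y$ and using lemma \ref{power}, we get $a_{p+n}(P)=S_p(p+n)X_n$, where $S_p(p+n)>0$ and
\begin{align*}
X_n={}_3F_2(-n,n+2p-1,\kappa;p,p;1).
\end{align*}
These are the continuous Hahn polynomials with all four parameters equal to $p/2$. Their three-term recurrence (\cite{KLS10} section 9.4) reads, for $n\geq1$,
\begin{align*}
(n+2p-1)(n+p)X_{n+1}=(2n+2p-1)(p-2\kappa)X_n+n(n+p-1)X_{n-1}.
\end{align*}
Moreover $X_0=1$ and $X_1=(p-2\kappa)/p$. Since $p-2\kappa=4b-3p>0$, all the $X_n$ are positive.
\end{proof}

\end{appendices}

\end{document}
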